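\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sM}{\mathsf M}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\newcommand{\bb}{\mathfrak b}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Ds}{\mathcal D_s}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\begin{center}
{\LARGE\sc Fractal Quantum Space-Time\\[2mm] from a Non-Commuting Metric}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the spectral dimension of a lattice quantum geometry through the exact expectation value $P(T)$ of the heat trace, keeping the geometric quantities as non-commuting operators. We assume that the cells are non-degenerate and that operators more than $R$ cells apart commute. In dimension $d\ge3$ we prove that, in every state,
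$$c\,T^{-d/2}\le P(T)\le C\min\{T^{-1},\;T^{-d/2}+R^dT^{-d/2-1}\}.$$
The spectral dimension measured from the Planck scale is therefore at least $2$, and at low energy it is exactly $d$. We construct geometries that attain the upper bound at all times, up to an arbitrarily small power of $R$. For $d=4$ their dimension is arbitrarily close to $2$ at short distances, overshoots to $6$, and settles at $4$. The reduction is caused by non-commutativity alone, and an overshoot is unavoidable. In kinematical loop quantum gravity on a cubic graph $R$ is of order one, so no state with bounded spins and non-degenerate cells has a reduced dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

A spectral dimension close to $2$ at short distances has been found in causal dynamical triangulations \cite{CDT} and in asymptotic safety \cite{LR}. Reductions also occur on non-commutative space-times \cite{Ben} and in other approaches \cite{Carlip}. For loop quantum gravity (LQG), Modesto \cite{Mod} obtained a flow from $2$ to $4$ for space-time, and from $1.5$ to $3$ for the spatial section; see also \cite{MPM}. His argument replaces the expectation value of the heat trace by the heat trace of the mean metric, which discards the non-commutativity of the metric. It then ties the scale of that metric to the eigenvalue of the probe.

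Later work dropped the second step. Calcagni, Oriti and Th\"urigen defined the Laplacian on spin networks \cite{COT1}, and found numerically no flow for states peaked on one geometry \cite{COT2}. They found a plateau for superpositions of equilateral lattices \cite{COT3}, assuming that these are eigenstates of the Laplacian. Plateaus were also found in symmetry-restricted spin foams \cite{ST,JST}. In these calculations each configuration carries a classical Laplacian. The reduction comes from superposing very different cell sizes, and its value depends on a free exponent.

In this paper we drop both steps and keep the operator nature of the metric. We determine, up to an arbitrarily small power, the largest return probability that is compatible with a given range $R$ of the commutators. The number $2$ appears as the optimal bound on what non-commutativity can do, in every dimension $d\ge3$. The value $d$ at low energy is a theorem about all states.

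The reason is that a Laplacian with operator coefficients is an elliptic \emph{system}. Nash's heat kernel bound \cite{Nash} holds for scalar equations, but De Giorgi \cite{DG} showed that systems can have singular solutions. The dependence of such singularities on the ellipticity ratio has been studied in the continuum with weighted estimates \cite{Kos,BE}, and our first upper bound is of that kind. For a fixed finite number of components, Conlon, Giunti and Otto \cite{CGO} showed that singular points are exceptional and that the usual bounds hold on average.

Two things are new here, to our knowledge. First, in a quantum geometry a positive fraction of all cells can be singular in one and the same state, so the anomaly survives in the trace. Second, commutativity at a distance restores the Nash bound for the trace, with constants independent of the Hilbert space. The proof of this is an iteration over scales with a compactness step, in the spirit of \cite{AL}. It uses a form of the familiar principle that macroscopic observables almost commute \cite{Ogata}.

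Section 2 defines the model and states the two theorems. Section 3 proves the general bounds, and Section 4 constructs the extremal geometries. Section 5 applies the results to the spatial section and to space-time.

\section{The Laplacian of a Quantum Geometry}

\subsection{Geometric operators}

We label the cells by $x\in\Z^d$, $d\ge3$, use Planck units, and write $|x|$ for the maximum norm. The discrete Laplacian of \cite{COT1} depends on the volume $V_x$ of each cell and on a conductance $a_{x,\nu}$ for each link $(x,x+e_\nu)$. The conductance is the size of the common face divided by the length of the link.

A \emph{quantum geometry} is a family of self-adjoint operators $V_x,a_{x,\nu}$ on a Hilbert space $\HH$. We say that it has \emph{contrast} $K$ and \emph{range} $R\ge1$ if
\begin{gather}
1\le V_x\le K,\qquad 1\le a_{x,\nu}\le K, \label{ell}\\
V_x,a_{x,\nu}\ \text{commute with}\ V_y,a_{y,\mu}\ \text{whenever}\ |x-y|>R. \label{range}
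\end{gather}
The value $R=\infty$ is allowed. Let $\nabla_\nu\phi(x)=\phi(x+e_\nu)-\phi(x)$. Minus the Laplacian, symmetrically ordered, is the operator
\begin{equation}
L=V^{-1/2}\,\nabla^*a\nabla\,V^{-1/2}\quad\text{on }\ell^2(\Z^d)\otimes\HH,\qquad 0\le L\le\lambda_*:=4dK .
\end{equation}
For a unit vector $\psi\in\HH$ put $\xi_x=\delta_x\otimes\psi$. The return probability, averaged over a cube $\Lambda$, is
\begin{equation}
P(T)=\frac1{|\Lambda|}\sum_{x\in\Lambda}p_T(x),\qquad p_T(x)=\langle\xi_x,e^{-TL}\xi_x\rangle .
\end{equation}
This is the expectation value of the heat trace per cell, with no approximation. The spectral dimension is $\Ds(T)=-2\,d\ln P/d\ln T$. Its average with respect to $\ln T$ is
\begin{equation}
\overline{\mathcal D}_s(T_1,T_2)=-2\,\frac{\ln P(T_2)-\ln P(T_1)}{\ln T_2-\ln T_1}.
\end{equation}

\subsection{Results}

\begin{theorem}
There are $c,C>0$ depending only on $d$ and $K$, and $\gamma=c_d/\sqrt K\in(0,\frac14]$, with the following property. For every quantum geometry of contrast $K$ and range $R$, every state, every $T\ge1$ and every cube $\Lambda$ of side at least $\sqrt T$,
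\begin{align}
P(T)&\ge c\,T^{-d/2},\label{low}\\
P(T)&\le C\,T^{-1-\gamma},\label{uv}\\
P(T)&\le C\,T^{-d/2}\,(1+R^d/T).\label{ir}
\end{align}
\end{theorem}

\begin{theorem}
For every $\delta\in(0,\frac14]$ there are $K\le C_d\,\delta^{-2}$ and $c=c(d,\delta)>0$ with the following property. For every power of two $R\ge64$ there is a quantum geometry of contrast $K$ and range $R$, with $V_x=1$, and a state in which $p_T(x)$ is $R$-periodic and
\begin{equation}
P(T)\ge c\,\min\big\{\tilde T^{-1-\delta},\ R^{d-4\delta}\,\tilde T^{-d/2-1}\big\},\qquad \tilde T=T\ln 2T, \label{sharp}
\end{equation}
for all $T\ge1$. Here $\Lambda$ is any cube whose side is a multiple of $R$.
\end{theorem}

Theorem 1 extends to mixed states by linearity. Theorem 2 shows that the exponent $1$ in (\ref{uv}) and the order $K^{-1/2}$ of the correction $\gamma$ are optimal, and so is the power $R^d$ in (\ref{ir}).

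\section{The Spectral Dimension}

In this section $c$ and $C$ depend only on $d$ and $K$ unless we say otherwise, and $\asymp$ means equality up to such constants.

\subsection{The lower bound}

\pf{Proof of (\ref{low})}
The cube $\Lambda$ contains at least $c|\Lambda|T^{-d/2}$ disjoint cubes of side $\lceil\sqrt T\rceil$. Each supports a normalized scalar function $f_i$ with $\|\nabla f_i\|^2\le C/T$. The vectors $g_i=V^{1/2}(f_i\otimes\psi)$ satisfy
$$\langle f_i\otimes\psi,g_i\rangle\ge1,\qquad \|g_i\|^2\le K,\qquad \langle g_i,Lg_i\rangle\le C/T .$$
Let $\Pi$ be the spectral projection of $L$ on $[0,4C/T]$. Then $\|(1-\Pi)g_i\|\le\frac12$, so $|\langle\Pi(f_i\otimes\psi),g_i\rangle|\ge\frac12$ and $\|\Pi(f_i\otimes\psi)\|^2\ge1/(4K)$. The $f_i$ are orthonormal, so
$$\sum_{x\in\Lambda}\|\Pi\xi_x\|^2\ge\sum_i\|\Pi(f_i\otimes\psi)\|^2\ge c|\Lambda|T^{-d/2}.$$
Finally $e^{-TL}\ge e^{-4C}\Pi$. \qed

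\subsection{Short distances}

We first reduce the problem to a finite torus. Let $\sT_r$ be the Chebyshev polynomial of degree $r\ge1$, and put
$$f_r(\lambda)=\frac{\rm const}{1+r^2\lambda}\left[1-\frac{\sT_r(1-2\lambda/\lambda_*)}{\sT_r(1+2/(\lambda_*r^2))}\right],\qquad f_r(0)=1 .$$
The bracket vanishes at $\lambda=-r^{-2}$, so $f_r$ is a polynomial of degree $r-1$. We have $|\sT_r|\le1$ on $[-1,1]$ and $\sT_r(1+t)\ge1+r^2t$ for $t\ge0$. Hence
\begin{equation}
f_r(\lambda)\asymp(1+r^2\lambda)^{-1}\qquad\text{on }[0,\lambda_*]. \label{poly}
\end{equation}
Fix an integer $m$. Restrict the geometry to a cube of side $N\ge8mr$ and close this cube to a torus; (\ref{ell}) and (\ref{range}) still hold. For $x$ in the central cube of side $N/2$, the number $\langle\xi_x,f_r(L)^m\xi_x\rangle$ is unchanged. By (\ref{poly}), $\langle\xi_x,(1+r^2L)^{-m}\xi_x\rangle$ changes at most by a constant factor.

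On a torus of side $N$, fix a scale $s\le N$ and define
\begin{equation}
Jw=(w,s\nabla w),\qquad \sA={\rm diag}(V,a),\qquad \sM={\rm diag}(V,0),\qquad \sE={\rm diag}(1,0).
\end{equation}
The last three are multiplication operators on $\ell^2({\rm torus};\mathbb C^{d+1})\otimes\HH$. We have $J^*\sA J=V^{1/2}(1+s^2L)V^{1/2}$. Put
\begin{equation}
\Gamma=J(J^*\sA J)^{-1}J^*,\qquad S_k=(\Gamma\sM)^k\Gamma=JV^{-1/2}(1+s^2L)^{-k-1}V^{-1/2}J^* . \label{Sk}
\end{equation}
For $\sA=1$ the operator $\Gamma$ becomes the orthogonal projection $\Gamma_0$ on the range of $J$. In general $0\le\Gamma\le\Gamma_0$.

Let $\rho(y)=1+|y-x|$ for some site $x$. The discrete Hardy inequality states that $\|v/\rho\|\le C_d\|\nabla v\|$ for finitely supported $v$ on $\Z^d$, $d\ge3$ \cite{RS}. It holds for $\HH$-valued $v$ by summing over components. With a cutoff at distance of order $N$ it gives, on the torus,
\begin{equation}
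s\,\|v/\rho\|\le C_d\|Jv\|. \label{hardy}
\end{equation}
We claim that there is $\gamma=c_d/\sqrt K\le\frac14$ such that, for $\omega=\rho^{\pm\gamma}$,
\begin{equation}
\|\omega\Gamma h\|\le4\|\omega h\|. \label{weighted}
\end{equation}

\pf{Proof of (\ref{weighted})}
Write $\|h\|_\sA^2=\langle h,\sA h\rangle$. For neighbours $y,y'$ we have $|\omega(y')/\omega(y)-1|\le C_d\gamma/\rho(y')$. By (\ref{hardy}), a small enough $c_d$ gives
$$\|\omega^{\mp1}J(\omega^{\pm1}v)-Jv\|_\sA\le C_d\gamma\sqrt K\,\|Jv\|\le\tfrac14\|Jv\|_\sA .$$
Let $J^*\sA Jw=f$ and $v=\omega w$. Testing the equation with $\omega v$ gives
\begin{equation}
\tfrac7{16}\|Jv\|_\sA^2\le{\rm Re}\,\big\langle\omega^{-1}J(\omega v),\sA\,\omega J(\omega^{-1}v)\big\rangle={\rm Re}\,\langle\omega v,f\rangle . \label{test}
\end{equation}
For $f=J^*h$ the right side is at most $\frac54\|Jv\|_\sA\|\omega h\|$. Thus $\|Jv\|_\sA\le3\|\omega h\|$, and $\|\omega\Gamma h\|=\|\omega Jw\|\le\frac54\|Jv\|_\sA$. \qed

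\pf{Proof of (\ref{uv})}
Take $f=V^{1/2}\xi_x$ and $\omega=\rho^\gamma$ in (\ref{test}). The right side is at most $\sqrt K\|v(x)\|\le C\|Jv\|/s$, so $\|Jv\|\le C/s$. Hence $\|\rho^\gamma w\|\le C/s$ and, by (\ref{hardy}), $\|\rho^{\gamma-1}w\|\le C/s^2$. H\"older's inequality gives
$$\|w\|\le\|\rho^\gamma w\|^{1-\gamma}\|\rho^{\gamma-1}w\|^\gamma\le Cs^{-1-\gamma}.$$
Since $(1+s^2L)^{-1}\xi_x=V^{1/2}w$, we obtain
\begin{equation}
\langle\xi_x,(1+s^2L)^{-2}\xi_x\rangle\le Cs^{-2-2\gamma} \label{uv2}
\end{equation}
on the torus, and therefore on $\Z^d$. Now take $s=\lfloor\sqrt T\rfloor$ and use $e^{-T\lambda}\le C(1+s^2\lambda)^{-2}$. \qed

\medskip
The bound $1/T$ does not even depend on $K$. The inverse is operator monotone, so for $\mu>0$
$$(L+\mu)^{-1}\le V^{1/2}(\nabla^*\nabla+\mu)^{-1}V^{1/2}.$$
Let $\mu\to0$, and let $g_d<\infty$ be the lattice Green function at the origin. Since $p_T$ decreases with $T$,
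\begin{equation}
T\,p_T(x)\le\int_0^\infty p_t(x)\,dt\le g_d\,\langle\psi,V_x\psi\rangle . \label{green}
\end{equation}

\subsection{Large distances}

Let $R<\infty$ and $m=2d+4$. Define
\begin{equation}
\NN(r)=\sup\sum_{x\in Q}\langle\xi_x,(1+r^2L)^{-m}\xi_x\rangle ,
\end{equation}
where the supremum runs over all cubes $Q$ of side $r$, all unit vectors $\psi$, and all geometries of contrast $K$ and range $R$. We shall compare the scales $r$ and $s=\Theta r$, where $r$ and $\Theta\ge2$ are powers of two.

Place a cube $Q$ of side $s$ at the centre of a torus of side $N$, where $N/s$ is the least power of two above $8m$. Tile $Q$ with $\Theta^d$ cubes $q$ of side $r$. Let $\hat q$ be the cube of sites within distance $(d+3)r$ of $q$, and let $\chi_q$ be its indicator. Then $\sum_q\chi_q\le C$.

The key step bounds the low-energy modes near $q$ by an operator that commutes with the geometry near $q$.

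\begin{lemma}
There is $C_1=C_1(d,K)$, and for each $\Theta$ there is $M=M(d,K,\Theta)\ge1$, with the following property. If $r\ge MR$, there are operators $W_q\ge0$ on $\HH$ such that
\begin{equation}
\chi_qS_{2d+3}\,\chi_q\le C_1W_q+\Theta^{-d},\qquad \sum_qW_q\le C_1 . \label{key}
\end{equation}
Moreover, $W_q$ commutes with every operator that commutes with all $V_y,a_{y,\nu}$ for $y\notin\hat q$.
\end{lemma}

\pf{Proof of Lemma 1}
A superscript $q$ refers to the geometry in which the operators at the sites of $\hat q$ are replaced by $1$. At \emph{level} $j$, divide the torus into $2^{jd}$ equal cubes. Let $\alpha,\beta,\dots$ be their normalized indicators, placed in the range of $\sE$. Put $\sE_j=\sum_\alpha|\alpha\rangle\langle\alpha|$, the sum running over level $j$. The Poincar\'e inequality gives
\begin{equation}
\|(\sE-\sE_j)\Gamma_0\|\le C2^{-j}. \label{poin}
\end{equation}
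For a level $j$ to be chosen in terms of $d,K,\Theta$, define
\begin{equation}
W_q=\sum_\alpha\langle\alpha|S^q_d\,\chi_q\,S^q_d|\alpha\rangle .
\end{equation}
This operator on $\HH$ is positive and has the stated commutation property. It suffices to show that (\ref{key}) holds eventually along every sequence of geometries with $r/R\to\infty$ and fixed $\Theta$.

\medskip\noindent\emph{Step 1: smeared operators become central.}
A \emph{word} is a finite product of the operators $\sA,\sM,\Gamma,\sA^q,\sM^q,\Gamma^q,\sE,\Gamma_0,\chi_q$. Let $U$ be a word, and let $b$ be one of the operators $V_x,a_{x,\nu}$. We have $[b,\Gamma]=-\Gamma[b,\sA]\Gamma$, and likewise for $\Gamma^q$. By (\ref{range}), the commutators of $b$ with $\sA,\sM,\sA^q,\sM^q$ are bounded multiplication operators supported in the ball $B=\{|y-x|\le R\}$. The remaining factors commute with $b$.

Hence $\|[b,\langle\alpha|U|\beta\rangle]\|$ is bounded by a finite sum of terms $C\|1_BU'|\beta\rangle\|$, where $U'$ is a word. By (\ref{weighted}), each word is bounded in the norm with weight $\rho^{-\gamma}$. Therefore
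$$\|1_BU'|\beta\rangle\|\le C_{U'}(1+R)^\gamma\|\rho^{-\gamma}\beta\|\le C_{U',\beta}\,(R/N)^\gamma\longrightarrow0,$$
uniformly in $x$. Here $C_{U',\beta}$ depends on $\beta$ only through its level.

Consider bounded sequences of operators modulo sequences that tend to zero in norm. In this quotient, let $\mathfrak A$ be the unital $C^*$-algebra generated by the words, the operators $|\alpha\rangle\langle\beta|$ of all levels, and the operators $Z=1\otimes\langle\alpha|U|\beta\rangle$. We have just shown that each $Z$ commutes with $\sA,\sM,\sA^q,\sM^q$. It then commutes with $\Gamma$ and $\Gamma^q$, hence with all words, hence with every other $Z$. So each $Z$ is central in $\mathfrak A$, and in particular each $W_q$ is.

An inequality holds in a $C^*$-algebra if it holds in all irreducible representations. Fix one, and omit its symbol. Central elements are now numbers. Compressing any product of generators by $|\alpha\rangle\langle\alpha|$ gives a multiple of $|\alpha\rangle\langle\alpha|$. By irreducibility, this projection has rank at most one. All these projections are equivalent, so either all vanish or all have rank one.

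If all vanish, (\ref{poin}) gives $\sE\Gamma_0=0$. Then $S_{2d+3}=0$, and the first inequality in (\ref{key}) is trivial. In Steps 2 and 3 we assume that all have rank one. Then $\sE_j$ has rank $2^{jd}$ and
\begin{equation}
W_q=\|\chi_qS_d^q\sE_j\|_{\rm HS}^2 , \label{WHS}
\end{equation}
where HS denotes the Hilbert--Schmidt norm.

\medskip\noindent\emph{Step 2: a Weyl bound.}
Give the range $\mathcal Y$ of $\Gamma_0$ the inner product $\langle\cdot,\sA\,\cdot\rangle$. By (\ref{poin}), the form $\langle\cdot,\sM\,\cdot\rangle$ is compact on $\mathcal Y$. Let $z_i$ be an orthonormal eigenbasis, with positive eigenvalues $1\ge\kappa_1\ge\kappa_2\ge\dots$ and possibly a kernel. The relations $\Gamma=\Gamma_0\Gamma\Gamma_0$ and $\Gamma_0\sA\Gamma=\Gamma_0$ give
$$\Gamma=\sum_i|z_i\rangle\langle z_i|,\qquad S_k=\sum_i\kappa_i^k|z_i\rangle\langle z_i| .$$
The subspace of $\mathcal Y$ on which $\sE_lz=0$ has codimension at most $2^{ld}$. On it, (\ref{poin}) gives $\langle z,\sM z\rangle\le C4^{-l}\langle z,\sA z\rangle$. The min-max principle yields $\kappa_i\le Ci^{-2/d}$, and so
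\begin{equation}
{\rm Tr}\,S_k\le C\qquad(k\ge d). \label{weyl}
\end{equation}
The same holds for each modified geometry.

\medskip\noindent\emph{Step 3: a local change of geometry.}
Put $\tau_k={\rm Tr}(\chi_qS_k\chi_q)=\sum_i\kappa_i^k\|\chi_qz_i\|^2$, and define $\tau^q_k$ likewise. We claim that for $3\le k\le m$
\begin{equation}
\tau_k\le C\tau^q_{k-2},\qquad \tau^q_k\le C\tau_{k-2}. \label{transfer}
\end{equation}
The argument is symmetric, so we mark either of the two geometries with a prime. Let $z=z_i$ have eigenvalue $\kappa\in(2^{-l-1},2^{-l}]$. Let $\Pi_l$ be the $\sA'$-orthogonal projection on the span of the $z'_n$ with $\kappa'_n>2^{-l-2}K^{-2}$. Write $z=u+v$ with $u=\Pi_lz$.

From $\sM\le K\sM'$ and $\sA'\le K\sA$ we get $\kappa^{-1}\langle v,\sM v\rangle\le\frac12\langle v,\sA v\rangle$. We also have
$$\langle v,(\sA-\kappa^{-1}\sM)z\rangle=0,\qquad \langle v,\sA'u\rangle=\langle v,\sM'u\rangle=0 .$$
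The differences $\sA-\sA'$ and $\sM-\sM'$ are supported in $\hat q$. Therefore
\begin{align*}
\tfrac12\|v\|^2&\le\langle v,(\sA-\kappa^{-1}\sM)v\rangle=-\big\langle v,[\sA-\sA'-\kappa^{-1}(\sM-\sM')]u\big\rangle\\
&\le2K\kappa^{-1}\|v\|\,\|\chi_qu\| .
\end{align*}
Thus $\|\chi_qz_i\|\le5K\kappa_i^{-1}\|\chi_q\Pi_lz_i\|$. The Hilbert--Schmidt norms for the two inner products on $\mathcal Y$ are comparable, so
$$\sum_i\|\chi_q\Pi_lz_i\|^2\le K\sum_{\kappa'_n>2^{-l-2}K^{-2}}\|\chi_qz'_n\|^2 .$$
Multiplying by $2^{-l(k-2)}$ and summing over $l\ge0$ proves (\ref{transfer}).

\medskip\noindent\emph{Step 4: conclusion.}
We have $S^q_d\sM^qS^q_d=S^q_{2d+1}$ and $\sE\le\sM^q\le K\sE$. Hence $\|\chi_qS_d^q\sE\|^2_{\rm HS}\asymp\tau^q_{2d+1}$. By (\ref{poin}), (\ref{weyl}) and $S^q_d\le\Gamma_0$,
$$\|\chi_qS_d^q(\sE-\sE_j)\|^2_{\rm HS}\le({\rm Tr}\,S_d^q)\,\|\Gamma_0(\sE-\sE_j)\|^2\le C4^{-j}.$$
Together with (\ref{WHS}) and (\ref{transfer}), this gives
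\begin{gather*}
\chi_qS_{2d+3}\chi_q\le\tau_{2d+3}\le C\tau^q_{2d+1}\le C(W_q+4^{-j}),\\
\sum_qW_q\le C\sum_q{\rm Tr}(\chi_qS_{2d-1}\chi_q)\le C\,{\rm Tr}\,S_{2d-1}\le C .
\end{gather*}
These constants do not depend on $\Theta$ or $j$. Choose $j$ with $C4^{-j}\le\frac12\Theta^{-d}$.

The inequalities $\chi_qS_{2d+3}\chi_q\le CW_q+\frac12\Theta^{-d}$ and $(C-\sum_qW_q)|\alpha\rangle\langle\alpha|\ge0$ now hold in every irreducible representation. They therefore hold in $\mathfrak A$, that is, along the sequence up to errors that tend to zero in norm. This proves (\ref{key}) with $C_1=C+1$. \qed

\medskip
Lemma 1 implies a recursion. With $C_2$ independent of $\Theta$,
\begin{equation}
\NN(\Theta r)\le C_2\Theta^d+C_2\Theta^{-2}\NN(r)\qquad(r\ge MR). \label{rec}
\end{equation}

\pf{Proof of (\ref{rec})}
We work on the torus and put $X=f_r(L)^{d+2}$. By (\ref{poly}), $\sum_{x\in q}\|X\xi_x\|^2\le C\NN(r)\|\psi\|^2$. The inequality $(1+r^2\lambda)/(1+s^2\lambda)\le\Theta^{-2}+(1+s^2\lambda)^{-1}$ gives
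\begin{equation}
(1+s^2L)^{-m}\le C\Theta^{-2m}X^2+C\,X(1+s^2L)^{-m}X . \label{split}
\end{equation}
Summed over $x\in Q$, the first term contributes at most $C\Theta^{d-2m}\NN(r)$.

For $x\in q$, the function $k_x=V^{1/2}X\xi_x$ is supported in $\hat q$. The operator $L$ annihilates $V^{1/2}$ times any constant function, and $f_r(0)=1$. Hence $\sum_yk_x(y)=V_x^{1/2}\psi$. Solving the scalar Neumann problem in $\hat q$, we write
$$k_x=|\hat q|^{-1}\chi_q\otimes V_x^{1/2}\psi+\nabla^*g_x,\qquad\|g_x\|\le Cr\|k_x\|,$$
with $g_x$ supported in $\hat q$. Put $h_x=(0,g_x/s)$. Then $J^*h_x=\nabla^*g_x$ and $\|h_x\|\le C\Theta^{-1}\|X\xi_x\|$. By (\ref{Sk}),
$$\langle X\xi_x,(1+s^2L)^{-m}X\xi_x\rangle\le2K|\hat q|^{-1}+2\langle h_x,S_{2d+3}h_x\rangle .$$
The first term sums to at most $C\Theta^d$.

The linear map $\psi\mapsto h_x$ involves only operators within distance $(d+2)r$ of $q$. These commute with all operators outside $\hat q$, because $r\ge R$. So this map commutes with $Z_q=(C_1W_q+\Theta^{-d})^{1/2}$, and Lemma 1 gives
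$$\sum_{x\in q}\langle h_x,S_{2d+3}h_x\rangle\le\sum_{x\in q}\|h_x[Z_q\psi]\|^2\le C\Theta^{-2}\NN(r)\,\|Z_q\psi\|^2 .$$
Here $h_x[Z_q\psi]$ is $h_x$ computed from the vector $Z_q\psi$. Finally $\sum_q\|Z_q\psi\|^2\le C_1^2+1$. \qed

\pf{Proof of (\ref{ir})}
By (\ref{uv2}), $\NN(r)\le Cr^{d-2-2\gamma}$ for all $r$. Put $\epsilon=4\gamma/(d-2)\le1$ and fix $\Theta$ with $C_2\le\Theta^\epsilon$. Every power of two $r\ge MR$ can be written as $\Theta^nr_0$ with $MR\le r_0<\Theta MR$. Iterating (\ref{rec}) from $r_0$ gives
$$\NN(r)\le C+C(R/r)^{2-\epsilon}R^{d-2-2\gamma}=C+C(R^d/r^2)^{1-\epsilon/2}\le C(1+R^d/r^2).$$
For $r<MR$ the last bound follows directly from $\NN(r)\le Cr^{d-2}$.

Choose a power of two $r\in(\frac12\sqrt T,\sqrt T]$, and cover $\Lambda$ by at most $C|\Lambda|r^{-d}$ cubes of side $r$. Since $e^{-T\lambda}\le C(1+r^2\lambda)^{-m}$, we get $P(T)\le Cr^{-d}\NN(r)$. \qed

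\section{Geometries with Maximal Flow}

In this section $V=1$, and we call $u:\Z^d\to\HH$ \emph{harmonic} at $y$ if $(\nabla^*a\nabla u)(y)=0$.

\subsection{Harmonic functions and the return probability}

A harmonic function that is peaked at $x$ forces a large return probability. For $T\ge1$ put $t=\lceil\lambda_*T/2\rceil$ and $D=\lceil(d\,t\ln2t)^{1/2}\rceil$, so that $D^2\asymp\tilde T$. If $u$ is harmonic for $|y-x|\le D$, then
\begin{equation}
|\langle\psi,u(x)\rangle|^2\le C\,\big(p_T(x)+T^{-d}\big)\sum_{|y-x|\le D}\|u(y)\|^2 . \label{carne}
\end{equation}

\pf{Proof of (\ref{carne})}
We use Carne's expansion \cite{Carne}. Let $B=1-L/\lambda_*$, and let $Y$ be a sum of $t$ independent random signs. Then $B^t=\mathbb E\,\sT_{|Y|}(B)$. Keeping only the terms with $|Y|\le D$ gives a polynomial $p$ of degree at most $D$. Hoeffding's inequality gives
$$\|p(B)-B^t\|\le2e^{-D^2/2t}\le2(2t)^{-d/2},\qquad p(1)\ge\tfrac12 .$$
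By harmonicity, $p(1)\langle\psi,u(x)\rangle=\langle p(B)\xi_x,u\rangle$. The vector $p(B)\xi_x$ is supported in $|y-x|\le D$, and $\|B^t\xi_x\|^2\le p_T(x)$. The Cauchy--Schwarz inequality completes the proof. \qed

\subsection{A singular solution on the lattice}

De Giorgi's example \cite{DG} uses a full coefficient tensor, whereas we have only one operator per link. We therefore first build a function $u$ and a current $F$ with $\nabla^*F=0$. Their \emph{power} on the link $(y,\nu)$ is $\langle F_\nu(y),\nabla_\nu u(y)\rangle$, and we need it to be positive on every link. Powers add under direct sums. Representing a given density by such products is an idea familiar from compensated compactness \cite{CLMS}. In this subsection constants depend only on $d$.

Let $\vartheta_k(t)=2^{-k}(1-|t|/2^k)_+$ and $\theta_k(y)=\prod_i\vartheta_k(y_i)$. Note that $\sum_t\vartheta_k(t)=1$.

\begin{lemma}
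For each $k\ge0$ and $\ell=2^k$, there are $u^k$ and $F^k$ with values in $\mathbb R^{d(d+2)}$, supported in $|y|\le5\ell$, such that $\nabla^*F^k=0$, the power on every link $(y,\nu)$ is $\theta_k(y)-\theta_{k+1}(y)$, and
$$\ell^{-1}\|u^k(y)\|+\|\nabla u^k(y)\|+\|F^k(y)\|\le C\ell^{-d/2}.$$
\end{lemma}

\pf{Proof of Lemma 2}
Let $\partial_\nu f(y)=f(y)-f(y-e_\nu)$. Write $\theta_k-\theta_{k+1}=\sum_j\eta_j$, where
$$\eta_j(y)=\prod_{i<j}\vartheta_{k+1}(y_i)\cdot(\vartheta_k-\vartheta_{k+1})(y_j)\cdot\prod_{i>j}\vartheta_k(y_i).$$
The sum of $\eta_j$ over $y_j$ vanishes. So $\eta_j=\partial_j\sigma_j$, with $\sigma_j$ supported in $|y|\le2\ell$. Moreover $|\eta_j|+\ell|\nabla\eta_j|+|\nabla\sigma_j|\le C\ell^{-d}$.

For $\nu\ne\mu$, let $[w;\nu,\mu,\sigma]$ denote the scalar pair with $u=w$, $F_\nu=\partial_\mu\sigma$, $F_\mu=-\partial_\nu\sigma$, and all other components of $F$ zero. Its current is divergence free.

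For $j\ne\nu$, the pair $[y_\nu;\nu,j,\sigma_j]$ has power $\eta_j$ on the $\nu$-links and zero on all others. For $j=\nu$, choose $\mu\ne\nu$, write $\eta=\eta_\nu$, and use three pairs:
$$\begin{array}{lcc}
\text{pair}&\text{power on $\nu$-links}&\text{power on $\mu$-links}\\[1mm]
{[y_\nu y_\mu;\nu,\mu,-\eta]}&-y_\mu\partial_\mu\eta&y_\nu\partial_\nu\eta\\
{[y_\nu;\nu,\mu,(y_\mu+1)\eta]}&y_\mu\partial_\mu\eta+\eta&0\\
{[y_\mu;\nu,\mu,(y_\nu+1)\eta-\sigma_\nu]}&0&-y_\nu\partial_\nu\eta
\end{array}$$
Their total power is $\eta$ on the $\nu$-links and zero on all others.

In each pair $w$ has degree $p\in\{1,2\}$ and $|F|\le C\ell^{1-p-d}$. Multiply $w$ by a cutoff with gradient $O(1/\ell)$ that equals $1$ for $|y|\le4\ell$ and $0$ for $|y|\ge5\ell$. Then multiply $w$ by $\ell^{1-p-d/2}$ and divide $F$ by the same number. Neither operation changes the power. The direct sum over $j$ and $\nu$ has the required properties. \qed

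\medskip
Let $2^n=R/64$ and $A=2^{n(\delta-d/2)}$. In a finite-dimensional space $\hh$, define
\begin{equation}
u=\bigoplus_{k=0}^n2^{\delta k}u^k\oplus Ay,\qquad F_\nu=\bigoplus_{k=0}^n2^{\delta k}F^k_\nu\oplus Ae_\nu .
\end{equation}
Then $\nabla^*F=0$. For $|y|\ge R/8$ only the last summand is present, and $F=\nabla u$ there. The power is
$$\sum_{k=0}^n4^{\delta k}(\theta_k-\theta_{k+1})+A^2\ \ge\ \delta\sum_{k=0}^n4^{\delta k}\theta_k+\tfrac12A^2 .$$
Here we used $1-4^{-\delta}\ge\delta$ and $\theta_{n+1}\le2^{-(n+1)d}$.

Put $\zeta(y)=\min(1+|y|,2^n)^{\delta-d/2}$. We have $\theta_k(y)\ge2^{-(k+1)d}$ for $|y|\le2^{k-1}$. Using this and summing geometric series, we get
\begin{equation}
\langle F_\nu,\nabla_\nu u\rangle\ge c\,\delta\,\zeta^2,\qquad \|F_\nu\|,\ \|\nabla_\nu u\|\le C\zeta,\qquad \|u\|\le C(1+|y|)\zeta . \label{pair}
\end{equation}

On a given link put $f=F_\nu/(C\zeta)$ and $g=\nabla_\nu u/(C\zeta)$. Then $\|f\|,\|g\|\le1$ and $\langle f,g\rangle\ge\kappa:=c_d\delta$. For links with $|y|<R/8$, define an operator on the complexification of $\hh$ by
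\begin{equation}
a^0=\frac1\kappa\left(1-\frac{|g\rangle\langle g|}{\|g\|^2}\right)+\frac{|f\rangle\langle f|}{\langle f,g\rangle}.
\end{equation}
On all other links put $a^0=1$. In both cases $a^0\nabla u=F$.

On a plane containing $f$ and $g$, the displayed operator has determinant at least $1$ and trace at most $2/\kappa$. On the orthogonal complement it equals $1/\kappa$. Hence $\kappa/2\le a^0\le2/\kappa$.

\subsection{A singular solution at a positive fraction of the cells}

Divide $\Z^d$ into cubic \emph{blocks} $\bb$ of side $R$, and assign the link $(y,\nu)$ to the block that contains $y$. Call $x\in\bb$ \emph{active} if $\sum_ix_i$ is even and $x$ is at distance at least $R/4$ from the complement of $\bb$. A fraction at least $c_d$ of the sites is active, and each link has at most one active endpoint. Let
$$\HH_\bb=\mathbb C\psi_\bb\oplus\bigoplus_{x\in\bb\ \rm active}\hh_x,\qquad \HH=\bigotimes_\bb\HH_\bb,\qquad\psi=\bigotimes_\bb\psi_\bb .$$
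Each $\hh_x$ is a copy of the complexified $\hh$, and the infinite tensor product is taken with respect to $\psi$.

Fix $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small multiple of $\delta$. For active $x\in\bb$ define
\begin{equation}
u_x(y)=\varepsilon\,\delta_x(y)\,\psi_\bb+u(y-x)\ \in\ \mathbb C\psi_\bb\oplus\hh_x ,
\end{equation}
and let $F_x$ be the translate of $F$ with values in $\hh_x$. For a link $e$ of $\bb$, let $a_e$ act on the factor $\HH_\bb$ as
\begin{equation}
a_e=G_e^*\Big(1\oplus\bigoplus_xa^0_{e-x}\Big)G_e .
\end{equation}
Here $G_e=1$ if $e$ has no active endpoint. If $x$ is the active endpoint, then
$$G_e=1-\varepsilon\,(\nabla_e\delta_x)\,\frac{|\psi_\bb\rangle\langle g|}{\|g\|^2},\qquad g=\nabla_eu(\cdot-x)\in\hh_x .$$
By (\ref{pair}), $\|g\|\ge c_d\delta$, so we can choose $\varepsilon_0$ such that $\|G_e-1\|\le\frac12$.

The operator $G_e$ removes the $\psi_\bb$-component of $\nabla_eu_x$, and $G_e^*$ fixes every $\hh_x$. Therefore, for all links $e$ of $\bb$ and all active $x\in\bb$,
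\begin{equation}
a_e\nabla_eu_x=F_x(e),\qquad\|(a_e-1)\psi\|\le C_\delta\,\varepsilon,\qquad\kappa/8\le a_e\le5/\kappa . \label{geom}
\end{equation}
After multiplying all $a_e$ by $8/\kappa$ we have a geometry of contrast $K=40/\kappa^2$ and range $R$. This factor does not change the harmonic functions, so we omit it when constructing them. Translations by whole blocks preserve the construction, so $p_T(x)$ is $R$-periodic.

From now on constants depend on $d$ and $\delta$. For active $x$ we claim that
\begin{align}
p_T(x)+T^{-d}&\ge c\,D^{-2-2\delta}&&\text{if }D\le R/8\text{ and }\varepsilon=\varepsilon_0,\label{plateau}\\
p_T(x)+T^{-d}&\ge c\,R^{d-4\delta}D^{-d-2}&&\text{if }D\ge R/8\text{ and }\varepsilon=c_1R^{-\delta},\label{over}
\end{align}
where $c_1>0$ is a small constant. Write $\psi=\psi_\bb\otimes\psi'$.

\pf{Proof of (\ref{plateau})}
By (\ref{geom}), the function $u_x\otimes\psi'$ is harmonic for $|y-x|\le D$, and its $\psi$-component at $x$ is $\varepsilon_0$. By (\ref{pair}), its squared norm on that ball is at most $CD^{2+2\delta}$. Apply (\ref{carne}). \qed

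\pf{Proof of (\ref{over})}
We correct $u_x$ so that it becomes harmonic in the other blocks as well. Let $\Omega$ be a cube made of blocks, with side between $8(D+R)$ and $16(D+R)$. Let $\phi_\nu$ be the function supported in $\Omega$ for which $y_\nu\psi+\phi_\nu$ is harmonic in $\Omega$. The energy estimate and (\ref{geom}) give $\|\nabla\phi_\nu\|^2\le C\varepsilon^2|\Omega|$. So some block $\bb$, at distance more than $D$ from the complement of $\Omega$, satisfies $\sum_\nu\|1_\bb\nabla\phi_\nu\|^2\le C\varepsilon^2R^d$. By periodicity we may assume that $x\in\bb$.

Now define the same corrector for the geometry with $a=1$ on $\bb$. That geometry does not act on $\HH_\bb$, so this corrector has the form $\psi_\bb\otimes\phi'_\nu$. Its difference from $\phi_\nu$ solves a Dirichlet problem with source $\nabla^*1_\bb(a-1)\nabla(y_\nu\psi+\phi_\nu)$. The energy estimate gives
\begin{equation}
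\|1_\bb\nabla\phi'_\nu\|\le C\varepsilon R^{d/2},\qquad\|\nabla\phi'_\nu\|\le C\varepsilon D^{d/2}. \label{corr}
\end{equation}

For $|y-x|\ge R/8$ we have $u_x=A\sum_\nu(y-x)_\nu v_\nu$, with orthonormal vectors $v_\nu\in\hh_x$. Put
$$\tilde u=u_x\otimes\psi'+A\sum_\nu v_\nu\otimes\phi'_\nu .$$
The current $a\nabla\tilde u$ is the sum of three terms. The first is the current of $A\sum_\nu v_\nu\otimes(y_\nu\psi'+\phi'_\nu)$ in the modified geometry. The second is the compactly supported part of $F_x$, tensored with $\psi'$. Both are divergence free in $\Omega$. The third is
$$I=A\,1_\bb\,(a-1)\sum_\nu v_\nu\otimes\nabla\phi'_\nu .$$
Since $AR^{d/2}\le CR^\delta$, the bounds (\ref{geom}) and (\ref{corr}) give $\|I\|\le C\varepsilon R^\delta$ and $\|\langle\psi,I\rangle\|\le C\varepsilon^2R^\delta$.

Let $w$ be supported in $\Omega$ and solve $\nabla^*a\nabla w=-\nabla^*I$ there. Then $\tilde u+w$ is harmonic in $\Omega$, and $\|\nabla w\|\le C\varepsilon R^\delta$. The scalar function $w_0=\langle\psi,w\rangle$ satisfies
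$$\nabla^*\nabla w_0=-\nabla^*\big[\langle(a-1)\psi,\nabla w\rangle+\langle\psi,I\rangle\big]\qquad\text{in }\Omega .$$
By Hardy's inequality, $|w_0(x)|\le C\|\nabla w_0\|\le C\varepsilon^2R^\delta$. This is at most $\varepsilon/2$ if $c_1$ is small. Since $\langle\psi,\tilde u(x)\rangle=\varepsilon$, we get $|\langle\psi,(\tilde u+w)(x)\rangle|\ge\varepsilon/2$.

By (\ref{pair}), (\ref{corr}) and the Poincar\'e inequality, $\sum_{y\in\Omega}\|(\tilde u+w)(y)\|^2\le CA^2D^{d+2}$. Apply (\ref{carne}), and note that $\varepsilon^2A^{-2}\ge cR^{d-4\delta}$. \qed

\pf{Proof of (\ref{sharp})}
Average (\ref{plateau}) and (\ref{over}) over a block. By (\ref{low}), the term $T^{-d}$ is at most $CP(T)$ and can be absorbed. Take the direct sum of the two geometries, with the equal-weight superposition of their states. It has the same contrast and range, and its return probability is the mean of the two. Since $D^2\asymp\tilde T$, this proves Theorem 2. \qed

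\section{Spectral Dimension in Quantum Gravity}

\subsection{Spectral dimension of the spatial section}

Consider kinematical LQG on a cubic graph, with spins bounded by some $j_{\max}$. Volumes and conductances are functions of the flux operators at a node and its neighbours. Fluxes at one node do not commute \cite{ACZ}, but fluxes at different nodes do. Hence $R$ is of order one.

The volume operator has a kernel, so some prescription is needed to define $V^{-1/2}$. Take any ordering and regularization for which (\ref{ell}) holds after a change of units. Theorem 1 then gives
\begin{equation}
P(T)\asymp T^{-3/2}\qquad(T\ge1)
\end{equation}
in \emph{every} state, however entangled and however far from semiclassical. The constants depend on $K$, and hence on $j_{\max}$ and the regularization. So the mean dimension on any window is $3$, with an error $O(1/\ln(T_2/T_1))$. This proves, for this class of geometries, the absence of a flow that was seen numerically for particular states in \cite{COT2}.

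The plateau at $1.5$ of \cite{Mod} cannot extend from the Planck scale over arbitrarily many decades for any $R$. Indeed, (\ref{uv}) and $P(1)\asymp1$ give
\begin{equation}
\overline{\mathcal D}_s(1,T)\ge2+2\gamma-C/\ln T . \label{two}
\end{equation}

Theorem 1 also applies to superpositions of cell sizes. Suppose that $\HH=\bigoplus_j\HH_j$, and that on $\HH_j$ the operators $l_j^{-d}V$ and $l_j^{2-d}a$ have a common contrast and a common finite range, with $l_j\ge1$. Applying the theorem in each sector gives
\begin{equation}
P(T)\asymp\sum_j\|\psi_j\|^2\,(1+T/l_j^2)^{-d/2},
\end{equation}
with constants that now also depend on the range. Up to constants this is the formula used in \cite{COT3}. Here it is obtained without assuming that the states are equilateral or that they diagonalize the Laplacian.

\subsection{Spectral dimension of the space-time}

As in \cite{Mod}, we treat the Euclidean four-metric as an operator with a positive expectation value functional. Theorem 1 with $d=4$ gives
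\begin{equation}
c\,T^{-2}\le P(T)\le C\times\begin{cases}T^{-1},&1\le T\le R^2,\\ R^4T^{-3},&R^2\le T\le R^4,\\ T^{-2},&T\ge R^4.\end{cases}
\end{equation}
In the geometries of Theorem 2 the upper bound is attained up to a factor $R^{4\delta}$ and powers of $\ln R$. Consider a window $[R^{t_1},R^{t_2}]$ inside one of the three regimes. As $R\to\infty$, the mean dimension on it is within $8\delta/(t_2-t_1)+o(1)$ of
\begin{equation}
\Ds=\begin{cases}2,&1\ll T\ll R^2,\\ 6,&R^2\ll T\ll R^4,\\ 4,&T\gg R^4.\end{cases}
\end{equation}
In dimension $d$ the three values are $2$, $d+2$ and $d$. The first and last plateaus already occur in the product state used for (\ref{plateau}).

In these geometries all cells have the same volume. If we replace the conductances by their expectation values, we obtain a commuting geometry, for which Theorem 1 gives $P(T)\asymp T^{-2}$ at all times. The reduction to $2$ therefore comes entirely from the non-commutativity that is dropped in \cite{Mod}.

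The overshoot is not an accident of the example. For every geometry and state, (\ref{low}) and (\ref{ir}) give the sum rule
\begin{equation}
\left|\int_1^T\big(\Ds(t)-d\big)\,\frac{dt}t\right|\le C\qquad(T\ge R^d).
\end{equation}
A long interval with $\Ds<d$ must be compensated by one with $\Ds>d$. At fixed contrast, the dimension cannot stay near $2$ for arbitrarily many decades and then rise monotonically to $4$.

\section{Conclusions and Discussion}

We have shown that the two values found in \cite{Mod} have an exact meaning for an operator-valued metric. The value $4$ is the low-energy dimension of every state, provided the commutators have finite range. The value $2$ is the infimum of the dimensions that can persist upwards from the Planck scale. It is independent of $d$, and by (\ref{green}) the corresponding bound needs only a gap in the conductances and a finite mean volume. At contrast $K$ the lowest such dimension exceeds $2$ by an amount of order $K^{-1/2}$, by (\ref{two}) and Theorem 2.

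The results have limits. They concern a fixed hypercubic lattice with non-degenerate cells, and they control the dimension averaged over $\ln T$, not its value at each $T$. The constant in (\ref{ir}) comes from a compactness argument and is not explicit. The geometries of Theorem 2 are constructed by hand, and we do not claim that a spin-foam amplitude selects them.

What the theorems provide is a criterion. A long plateau of reduced dimension on a fixed lattice requires either cells of widely varying size or shape, or commutators of long range. The kinematical operators of LQG do not have such commutators, but gravitationally dressed observables do \cite{DoGi}. Whether the physical metric operators of a spin-foam model produce a reduction in this way remains open.

\begin{thebibliography}{99}
\bibitem{CDT} J. Ambj{\o}rn, J. Jurkiewicz and R. Loll, Phys. Rev. Lett. 95 (2005) 171301, hep-th/0505113.
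\bibitem{LR} O. Lauscher and M. Reuter, JHEP 10 (2005) 050, hep-th/0508202.
\bibitem{Ben} D. Benedetti, Phys. Rev. Lett. 102 (2009) 111303.
\bibitem{Carlip} S. Carlip, \emph{Dimension and dimensional reduction in quantum gravity}, arXiv:1705.05417.
\bibitem{Mod} L. Modesto, \emph{Fractal quantum space-time}, arXiv:0905.1665.
\bibitem{MPM} E. Magliaro, C. Perini and L. Modesto, \emph{Fractal space-time from spin-foams}, arXiv:0911.0437.
\bibitem{COT1} G. Calcagni, D. Oriti and J. Th\"urigen, \emph{Laplacians on discrete and quantum geometries}, arXiv:1208.0354.
\bibitem{COT2} G. Calcagni, D. Oriti and J. Th\"urigen, \emph{Spectral dimension of quantum geometries}, arXiv:1311.3340.
\bibitem{COT3} G. Calcagni, D. Oriti and J. Th\"urigen, \emph{Dimensional flow in discrete quantum geometries}, arXiv:1412.8390.
\bibitem{ST} S. Steinhaus and J. Th\"urigen, \emph{Emergence of spacetime in a restricted spin-foam model}, arXiv:1803.10289.
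\bibitem{JST} A. F. Jercher, S. Steinhaus and J. Th\"urigen, \emph{Curvature effects in the spectral dimension of spin foams}, arXiv:2304.13058.
\bibitem{Nash} J. Nash, Amer. J. Math. 80 (1958) 931.
\bibitem{DG} E. De Giorgi, Boll. Un. Mat. Ital. (4) 1 (1968) 135.
\bibitem{Kos} A. Koshelev, \emph{Regularity Problem for Quasilinear Elliptic and Parabolic Systems}, Lecture Notes in Math. 1614, Springer, 1995.
\bibitem{BE} T. B\"ohnlein and M. Egert, \emph{Explicit improvements for $L^p$-estimates related to elliptic systems}, arXiv:2302.09039.
\bibitem{CGO} J. G. Conlon, A. Giunti and F. Otto, \emph{Green's function for elliptic systems: existence and Delmotte--Deuschel bounds}, arXiv:1602.05625.
\bibitem{AL} M. Avellaneda and F.-H. Lin, Comm. Pure Appl. Math. 40 (1987) 803.
\bibitem{Ogata} Y. Ogata, J. Funct. Anal. 264 (2013) 2005.
\bibitem{RS} G. Rozenblum and M. Solomyak, J. Math. Sci. 159 (2009) 241.
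\bibitem{Carne} T. K. Carne, Bull. Sci. Math. 109 (1985) 399.
\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, J. Math. Pures Appl. 72 (1993) 247.
\bibitem{ACZ} A. Ashtekar, A. Corichi and J. A. Zapata, Class. Quantum Grav. 15 (1998) 2955.
\bibitem{DoGi} W. Donnelly and S. B. Giddings, \emph{Diffeomorphism-invariant observables and their nonlocal algebra}, arXiv:1507.07921.
\end{thebibliography}

\end{document}
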